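# An almost critical regularity criterion for 3D MHD in terms of one velocity and one vorticity component

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weak solution of the three-dimensional MHD system is smooth if $\omega_3$ lies in a scaling-invariant space $L^Q_tL^P_x$ with $3/2<P<6$, and $u_3\in L^q_tL^p_x$ with $\frac3p+\frac2q<\min\{1,\frac78+\frac1{2p}\}$. For $3<p\le4$ this is the whole subcritical Serrin range. Nothing is assumed on the magnetic field, and the viscosity and diffusivity may differ. When they are equal, we also show that the condition $\frac3p+\frac2q\le\frac12$, $p>6$, on $u_3$ alone suffices.

## 1. Introduction

Consider, on $\mathbb R^3$ and with $\nu,\eta>0$,
$$
\partial_tu+u\cdot\nabla u+\nabla\pi=\nu\Delta u+b\cdot\nabla b,\qquad
\partial_tb+u\cdot\nabla b=\eta\Delta b+b\cdot\nabla u,\qquad
\nabla\cdot u=\nabla\cdot b=0 .
$$
Write $W=(u,b)$, $\omega_3=\partial_1u_2-\partial_2u_1$ and $L^qL^p=L^q(0,T;L^p(\mathbb R^3))$, where $T<\infty$. A *weak solution* is a Leray–Hopf solution satisfying the energy inequality from time $0$ and from almost every later time.

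### Known results

For $\nu=\eta=1$, Yamazaki [1] proved smoothness under the conditions
$$
u_3\in L^qL^p,\quad \tfrac3p+\tfrac2q\le\tfrac49-\tfrac1{3p},\quad \tfrac{15}2\le p<\infty;\qquad
\omega_3\in L^QL^P,\quad \tfrac3P+\tfrac2Q\le2,\quad \tfrac32<P<\infty .
$$
He noted two open problems: to bring $u_3$ to the scaling-invariant level $\frac3p+\frac2q=1$, and to find any criterion in terms of $u_3$ alone. Z. Zhang [2] and Z. Zhang and Y. Zhang [3] refined his argument, reaching the level $\frac49$ (this exponent is quoted from memory).

The related criteria at or near the critical level that I know of also constrain the magnetic field. Guo [5] uses $u_3$, $b_3$ and $(\nabla\times b)_3$. Chen, Qian and Zhang proved the following, together with a critical Lorentz-space version.

**Theorem A** ([4]). *Let $\nu=\eta=1$ and $W(0)\in H^1$. Suppose each of $u_3$ and $b_3$ belongs to some $L^qL^p$ with $\frac3p+\frac2q<1$, $3<p\le\infty$. Then the weak solution is regular on $(0,T]$.*

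Combining Theorem A with Yamazaki's estimate of $b_3$ by $u_3$ gives a criterion on $u_3$ alone for $\frac3p+\frac2q<\frac12$. I have not seen this stated, but I take it as the level to beat. For the Navier–Stokes equations ($b=0$), the critical $(u_3,\omega_3)$ criterion is due to Z. Zhang [6], and criteria on $u_3$ alone at or near the critical level are in [7, 8].

### New results

**Theorem 1.** *Let $\nu,\eta>0$. Suppose a weak solution satisfies*
$$
u_3\in L^qL^p,\qquad \frac3p+\frac2q<\min\Big\{1,\ \frac78+\frac1{2p}\Big\},\qquad 3<p\le\infty,
$$
$$
\omega_3\in L^QL^P,\qquad \frac3P+\frac2Q\le2,\qquad \frac32<P<6 .
$$
*Then it is smooth on $\mathbb R^3\times(0,T]$.*

**Theorem 2.** *Let $\nu=\eta=1$. Suppose a weak solution satisfies $u_3\in L^qL^p$ with $\frac3p+\frac2q\le\frac12$ and $6<p\le\infty$. Then it is smooth on $\mathbb R^3\times(0,T]$.*

Theorem 1 is the main result. It keeps $\omega_3$ scaling invariant, and allows every level below $1$ for $u_3$ when $p\le4$, and every level below $\frac78$ for all $p$. Its proof does not use Theorem A. Theorem 2 contains all of Yamazaki's theorem, with the hypothesis on $\omega_3$ deleted.

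I do not reach the equality $\frac3p+\frac2q=1$, the full subcritical range for $p>4$, or the case $P\ge6$ of Theorem 1.

### Method

The proof of Theorem 1 has two main steps. In Section 3, a duality argument shows that $b_3$ is small at small scales relative to the Morrey norm of $W$. This argument needs no control of the shear $\partial_3(u_1,u_2)$. In Section 4, a virial identity shows that a concentrated, nearly horizontal magnetic field would force $u_3$ or $\omega_3$ to be large. Together these give an almost critical Morrey bound for $W$.

Several ideas are borrowed. The horizontal Hodge decomposition is used as in [1, 12], and controlling $b_3$ by $u_3$ is Yamazaki's idea. The virial multiplier is a divergence-free variant of Morawetz's, in the spirit of the Chandrasekhar–Fermi virial theorem. The uniformly local energy estimate follows Lemarié-Rieusset. The horizontally integrated energy in Section 6 comes from [7, 8].

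## 2. Preliminaries

We write $x=(x_h,x_3)$, $u_h=(u_1,u_2,0)$ and $\nabla_h=(\partial_1,\partial_2,0)$. We identify $y\in\mathbb R^2$ with $(y,0)$, and $*_h$ denotes convolution in $x_h$.

**Reduction.** From almost every positive time, a weak solution coincides with the local strong solution. The latter is smooth and continues as long as $\|\nabla W\|_2$ stays bounded [11]. After shifting time, we may therefore assume
$$
T\le1,\qquad W\in C([0,T);H^k)\ \text{ for all }k,
$$
and must exclude blow-up at $T$. Constants may depend on the exponents, on $\nu,\eta$ and on the solution. They never depend on the quantities $t_1,M,\rho$ introduced below.

**Parameters.** In Sections 2–5 we assume the hypotheses of Theorem 1. By lowering $q$ and $Q$, and interpolating with $L^\infty L^2$, we may assume $3<p<\infty$, $2<q<\infty$ and $\frac3P+\frac2Q=2$. Put
$$
\kappa=1-\frac3p-\frac2q,\qquad m=p'\in\Big(1,\frac32\Big),\qquad \mu=\frac12-\frac1p=\frac1m-\frac12>\frac16 .
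$$
Then $\kappa>\max\{0,\frac18-\frac1{2p}\}$. Since $\frac2q-\mu=\frac12-\frac2p-\kappa$, we can fix $\theta\in(0,1)$ with
$$
\frac2q-\mu<\theta<3\kappa. \tag{1}
$$
Fix also $q_0\in(2,q)$. We call $\gamma>0$ *admissible* if
$$
\gamma\le\frac14,\qquad \frac1{q_0}+\frac\gamma4\le\frac12,\qquad \frac2q+\frac\gamma2<\mu+\theta .
$$
All sufficiently small $\gamma$ are admissible. For admissible $\gamma$ and $t_1<T$, define the finite quantity
$$
M=M_\gamma(t_1)=1+\sup_{0\le t\le t_1}\ \sup_{x\in\mathbb R^3,\,R>0}R^{\gamma-1}\int_{B_R(x)}|W(t)|^2 .
$$

**Lemma 1.** (a) *Let $\mathcal K=\|\omega_3\|_P^Q+\|u_3\|_p^{2p/(p-3)}\in L^1(0,T)$. For $i,j\in\{1,2\}$, any vector-valued $F\in H^1$ and any $\delta>0$,*
$$
\Big|\int\partial_iu_j\,F_kF_l\Big|+\int u_3^2|F|^2\le\delta\|\nabla F\|_2^2+C_\delta\mathcal K\|F\|_2^2 .
$$
*The same holds for every spatial translate of $u$.*

(b) *Let $S_L$ denote averaging over horizontal discs of radius $L$. Then*
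$$
u=S_Lu_h+A+\partial_3V+u_3e_3,\qquad \|A\|_P\le CL\|\omega_3\|_P,\quad \|V\|_p\le CL\|u_3\|_p .
$$

*Proof.* With $\nabla_h^\perp=(-\partial_2,\partial_1,0)$ we have $\Delta_hu_h=\nabla_h^\perp\omega_3-\nabla_h\partial_3u_3$. Hence $\partial_iu_j=\mathcal R\omega_3+\partial_3\mathcal R'u_3$, where $\mathcal R,\mathcal R'$ are products of horizontal Riesz transforms. Integrate by parts in $x_3$ and use the Hölder and Gagliardo–Nirenberg inequalities. The left side in (a) is at most a constant times
$$
\|\omega_3\|_P\|F\|_2^{2-\frac3P}\|\nabla F\|_2^{\frac3P}
+\|u_3\|_p\|F\|_2^{1-\frac3p}\|\nabla F\|_2^{1+\frac3p}
+\|u_3\|_p^2\|F\|_2^{2-\frac6p}\|\nabla F\|_2^{\frac6p}.
$$
Young's inequality gives (a).

For (b), let $\Gamma=\frac1{2\pi}\log|x_h|$ and $\Gamma_L=\Gamma-S_L\Gamma$. This function is supported in $|x_h|\le L$, and $\|\nabla_h\Gamma_L\|_{L^1(\mathbb R^2)}=CL$. Since $u_h-S_Lu_h=\Gamma_L*_h\Delta_hu_h$, we may take $A=\nabla_h^\perp\Gamma_L*_h\omega_3$ and $V=-\nabla_h\Gamma_L*_hu_3$. ∎

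We also need a standard trace inequality of Adams type.

**Lemma 2.** *Let $w\ge0$ satisfy $\int_{B_R(x)}w\le aR^{3-\lambda}$ for all balls, where $0<\lambda<2$. Then*
$$
\int w|f|^2\le C_\lambda a\|f\|_2^{2-\lambda}\|\nabla f\|_2^\lambda .
$$

*Proof.* The homogeneous Littlewood–Paley pieces satisfy $\dot\Delta_jf=\chi_j*\dot\Delta_jf$, where $\chi_j=2^{3j}\chi(2^j\cdot)$ and $\chi$ is a Schwartz function. Thus $|\dot\Delta_jf|^2\le C|\chi_j|*|\dot\Delta_jf|^2$, while $\||\chi_j|*w\|_\infty\le Ca2^{j\lambda}$. Therefore
$$
\|\dot\Delta_jf\|_{L^2(w)}\le Ca^{1/2}2^{j\lambda/2}\min\{\|f\|_2,\,2^{-j}\|\nabla f\|_2\}.
$$
Now sum over $j\in\mathbb Z$. ∎

## 3. The vertical magnetic field

Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood–Paley blocks.

**Proposition 3.** *For $t\le t_1$, $0<\rho\le1$ and $\psi_0\in C_c^\infty(B_\rho(x_0))$,*
$$
\Big|\int b_3(t)\psi_0\Big|\le C(M\rho^{-\gamma})^{1/2}\rho^{\frac12+\kappa}\,\|\psi_0\|_2^{1-\theta}\big(\rho\|\nabla\psi_0\|_2\big)^\theta. \tag{2}
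$$
*Moreover,*
$$
\|\Delta_jb_3\|_{L^q(0,t_1;L^p)}\le CM^{1/2}2^{j\gamma/2}. \tag{3}
$$

### 3.1. The adjoint equation

The equation for $b_3$ can be written as
$$
\partial_tb_3+\nabla_h\cdot(u_hb_3)-\eta\Delta b_3=\nabla_h\cdot(u_3b_h).
$$
Fix $t\le t_1$ and a Schwartz function $\psi_0$. For $0\le s\le t$, solve
$$
\partial_s\psi=\eta\Delta\psi+u_h\cdot\nabla_h\psi,\qquad \psi(0)=\psi_0 .
$$
In this section $u,b,\mathcal K$ are evaluated at time $t-s$ unless stated otherwise. The solution is a Schwartz function of $x$. With $g=\nabla_h\psi$,
$$
\int b_3(t)\psi_0=\int b_3(0)\psi(t)-\int_0^t\!\!\int u_3\,b_h\cdot g\,dx\,ds. \tag{4}
$$
Both $f=\psi$ and $f=g$ solve an equation
$$
\partial_sf=\eta\Delta f+u_h\cdot\nabla_hf+\mathsf Af, \tag{5}
$$
with $\mathsf A=0$ and $\mathsf A=(\partial_iu_j)_{i,j\le2}$ respectively.

For $\rho>0$, let $\phi(y)=c\rho^{-2}(1+|y|^2/\rho^2)^{-3}$ be a probability density on $\mathbb R^2$. Note that $|y||\nabla\phi|\le6\phi$. For a Schwartz function $f$ and $\varepsilon>0$, define
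$$
G=\phi*_h|f|^2,\qquad H=\phi*_h|\nabla f|^2,\qquad G_\varepsilon=G+\varepsilon,
$$
$$
N(f)=\|G^{1/2}\|_m,\qquad D_\varepsilon=\int G_\varepsilon^{\frac m2-1}H,\qquad D(f)=\sup_{\varepsilon>0}D_\varepsilon .
$$
The Jensen and Hölder inequalities give
$$
\|f\|_m\le N(f),\qquad N(\nabla f)\le D(f)^{1/2}N(f)^{1-\frac m2}. \tag{6}
$$
Put $F^y(x)=G_\varepsilon(x)^{(m-2)/4}f(x-y)$. Since $|\nabla G|^2\le4GH$,
$$
\int\phi(y)\|F^y\|_2^2\,dy=\int G_\varepsilon^{\frac m2-1}G\le N(f)^m,\qquad
\int\phi(y)\|\nabla F^y\|_2^2\,dy\le CD_\varepsilon. \tag{7}
$$

**Lemma 4.** *For $f\in\{\psi,g\}$ and $0\le s_1\le s_2\le t$, uniformly in $\rho$,*
$$
N(f(s_2))^m+\int_{s_1}^{s_2}D(f)\,ds\le CN(f(s_1))^m .
$$

*Proof.* By (5) and an integration by parts in $y$,
$$
\begin{aligned}
\partial_sG={}&\eta(\Delta G-2H)+u_h\cdot\nabla_hG+2\phi*_h(f\cdot\mathsf Af)\\
&+\int\nabla_y\cdot\big[\phi(y)\big(u_h(x-y)-u_h(x)\big)\big]\,|f(x-y)|^2\,dy .
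\end{aligned}
$$
Multiply by $G_\varepsilon^{m/2-1}$ and integrate in $x$. The left side becomes $E_\varepsilon'$, where
$$
E_\varepsilon=\frac2m\int\big(G_\varepsilon^{m/2}-\varepsilon^{m/2}\big)\ \ge\ \int G_\varepsilon^{\frac m2-1}G
$$
by concavity. The diffusion term contributes
$$
\eta\Big(1-\frac m2\Big)\int G_\varepsilon^{\frac m2-2}|\nabla G|^2-2\eta D_\varepsilon\le-2\eta(m-1)D_\varepsilon .
$$
Since $\nabla\cdot u=0$, the transport term contributes
$$
-\int u_3G_\varepsilon^{\frac m2-1}\partial_3G\le2D_\varepsilon^{1/2}\Big(\iint\phi(y)\,u_3^2|F^y|^2\,dx\,dy\Big)^{1/2}.
$$
The $y$-divergence in the last term equals
$$
-\sum_{i,j\le2}y_i\partial_j\phi(y)\int_0^1\partial_iu_j(x-\varsigma y)\,d\varsigma-\phi(y)(\nabla_h\cdot u_h)(x-y).
$$
Hence the last two terms are bounded by averages, against $C\phi(y)\,dy$, of expressions $|\int\partial_iu_j(x-\varsigma y)F^y_kF^y_l\,dx|$ with $i,j\le2$ and $0\le\varsigma\le1$.

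Lemma 1(a) with small $\delta$, together with (7), now gives
$$
E_\varepsilon'+\eta(m-1)D_\varepsilon\le C\mathcal KE_\varepsilon .
$$
Apply Gronwall's inequality and let $\varepsilon\to0$. ∎

**Lemma 5.** *Let $f\ne0$ be a Schwartz function, $N=N(f)$ and $\xi=(D(f)/N^m)^{1/2}$. At every time in $[0,t_1]$,*
$$
\big\||b||f|\big\|_m\le CM^{1/2}N\min\big\{\xi^{1+\frac\gamma2},\ \rho^{-\mu(1+\gamma)}\xi^{1-\mu+\frac\gamma p}\big\}.
$$

*Proof.* Let $h=(\int\phi|F^y|^2dy)^{1/2}$. By (7), $\|h\|_2^2\le N^m$ and $\|\nabla h\|_2^2\le CN^m\xi^2$. Also
$$
|F^y|^mh^{2-m}=|f(x-y)|^m(G/G_\varepsilon)^{1-\frac m2},
$$
which increases to $|f(x-y)|^m$ as $\varepsilon\downarrow0$. If $a_1\frac m2+a_2(1-\frac m2)=m$, Hölder's inequality for the measure $\phi(y)\,dy\,dx$ therefore gives
$$
\int|b|^m|f|^m\le\limsup_{\varepsilon\to0}\Big(\iint\phi(y)|b(x-y)|^{a_1}|F^y|^2\Big)^{\frac m2}\Big(\int(\phi*_h|b|^{a_2})\,h^2\Big)^{1-\frac m2}. \tag{8}
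$$

Put $\sigma=1+\frac\gamma2$. For $0<a\le2$, both $|b|^a$ and $\phi*_h|b|^a$ have integral at most $CM^{a/2}R^{3-a\sigma}$ on every ball of radius $R$. By Lemma 2 and (7), a bracket in (8) with exponent $a\le\frac32$ on $|b|$ is thus at most $CM^{a/2}N^m\xi^{a\sigma}$. Taking $a_1=a_2=m$ proves the first bound.

For the second bound take $a_1=4/p$ and $a_2=2$. We claim that
$$
\int_{B_R(z)}\phi*_h|b|^2\le CM\rho^{-1-\gamma}R^2\qquad\text{for all }z,R.
$$
For $R\ge\rho$ this follows from the bound $MR^{1-\gamma}$. For $R<\rho$ the integral is at most
$$
CR^2\int_{|x_3-z_3|<\rho}\phi(x_h-z_h)|b|^2\,dx,
$$
and the claim follows by covering the slab with cubes of side $\rho$.

By Lemma 2 with $\lambda=1$, the second bracket in (8) is at most $CM\rho^{-1-\gamma}N^m\xi$. After taking $m$-th roots, the total power of $\xi$ is $\frac{2\sigma}p+\mu=1-\mu+\frac\gamma p$. ∎

### 3.2. Proof of Proposition 3

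For dyadic $r\in\{\frac12,\frac14,\dots\}$, set $I_r=(r^2,4r^2]\cap(0,t]$ and
$$
N_r=\min\{r^{-1}N(\psi_0),\,N(\nabla_h\psi_0)\},\qquad
a_r(t)=\Big(r^{-2}\int_{I_r}\|u_3(t-s)\|_p^{q_0}ds\Big)^{1/q_0}.
$$
Suppose $I_r\neq\emptyset$. Lemma 4 for $\psi$ and (6) provide $s'\in(0,r^2)$ with $N(g(s'))\le Cr^{-1}N(\psi_0)$. Lemma 4 for $g$, started at $s'$ or at $0$, then gives
$$
\sup_{I_r}N(g)^m+\int_{I_r}D(g)\,ds\le CN_r^m .
$$
For $0<\lambda\le1+\frac\gamma2$ we have $m\lambda<2$ and $\frac1{q_0}+\frac\lambda2\le1$. Hölder's inequality in time therefore gives
$$
\int_{I_r}\|u_3\|_p\,N(g)^{1-\frac{m\lambda}2}D(g)^{\frac\lambda2}\,ds\le Ca_rN_r\,r^{2-\lambda}.
$$
Insert this in (4), using the first bound of Lemma 5 when $r>\rho$ and the second when $r\le\rho$. The initial term is at most $\|b_3(0)\|_p\|\psi(t)\|_m\le CN(\psi_0)$. We obtain
$$
\Big|\int b_3(t)\psi_0\Big|\le CN(\psi_0)+CM^{1/2}\sum_ra_r(t)\,r^{-\gamma/2}\min\{1,(r/\rho)^\mu\}\,rN_r. \tag{9}
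$$

*Proof of (2).* If $f$ is supported in $B_\rho(x_0)$, then
$$
G(x)\le C\phi(x_h-x_{0,h})\|f(\cdot,x_3)\|_{L^2(\mathbb R^2)}^2,
$$
so $N(f)\le C\rho^{3\mu}\|f\|_2$. With Poincaré's inequality, this gives
$$
rN_r\le C\rho^{3\mu}\min\{1,(r/\rho)^\theta\}\,\|\psi_0\|_2^{1-\theta}(\rho\|\nabla\psi_0\|_2)^\theta .
$$
Also $a_r\le Cr^{-2/q}$, and by admissibility
$$
\sum_rr^{-\frac2q-\frac\gamma2}\min\{1,(r/\rho)^{\mu+\theta}\}\le C\rho^{-\frac2q-\frac\gamma2}.
$$
Since $3\mu-\frac2q=\frac12+\kappa$, (9) implies (2).

*Proof of (3).* Take $\rho=2^{-j}$ and $\psi_0=\Delta_jf=\chi_j*f$, where $\chi_j$ now denotes the kernel of $\Delta_j$. By the Minkowski and Young inequalities and scaling,
$$
N(\psi_0)\le\big\|(\phi*_h|\chi_j|^2)^{1/2}\big\|_1\|f\|_m\le C\|f\|_m .
$$
Since $\mu>\gamma/2$, (9) and duality give
$$
\|\Delta_jb_3(t)\|_p\le C+CM^{1/2}2^{j\gamma/2}\sup_ra_r(t).
$$
As $q_0<q$, the Hardy–Littlewood maximal theorem shows that $\sup_ra_r\in L^q(0,T)$. ∎

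## 4. An almost critical Morrey bound

**Proposition 6.** *For every admissible $\gamma$, $\ \sup_{t_1<T}M_\gamma(t_1)<\infty$.*

*Proof.* We shall find $\rho_0>0$, independent of $t_1$, such that
$$
\rho^{\gamma-1}\int_{B_\rho(x_0)}|W(t)|^2\le\frac M2\qquad\text{for }\rho\le\rho_0,\ \ \frac T2\le t\le t_1,\ \ x_0\in\mathbb R^3. \tag{10}
$$
For $t\le T/2$ or $\rho>\rho_0$, the left side is bounded by smoothness or by the energy inequality. So (10) gives $M\le C+M/2$, which proves the proposition.

Let $\rho^2\le T/2$ and $\Lambda=M\rho^{-\gamma}$. Replace $W$ by the rescaled solution $\rho W(x_0+\rho x,t+\rho^2s)$, $-1\le s\le0$. Then
$$
\int_{B_R(x)}|W(s)|^2\le\Lambda R^{1-\gamma}\qquad\text{for all }x,R,s, \tag{11}
$$
and (10) reads $\int_{B_1}|W(0)|^2\le\Lambda/2$. The rescaled total energy is at most $C/\rho$. We may therefore assume $\Lambda\le2C/\rho$, and hence $\rho^\kappa\le C\Lambda^{-\kappa}$.

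Below, $o(\cdot)$ refers to $\rho\to0$, uniformly in $t_1,t,x_0$. Negative powers of $\Lambda$ are $o(1)$, because $\Lambda\ge\rho^{-\gamma}$. By scaling and absolute continuity of the integral,
$$
\|u_3\|_{L^q(-1,0;L^p)}\le C\Lambda^{-\kappa},\qquad \|\omega_3\|_{L^Q(-1,0;L^P)}=o(1). \tag{12}
$$
For fixed $R$, $\rho\le1/R$ and $f\in C_c^\infty(B_R)$, estimate (2) becomes
$$
\Big|\int b_3(s)f\Big|\le C_R\Lambda^{\frac12-\kappa}\|f\|_2^{1-\theta}\|\nabla f\|_2^\theta. \tag{13}
$$

Let $\alpha=\frac1Q$ if $2\le P<6$, and $\alpha=\frac12+\frac1Q$ if $P<2$. In both cases $\alpha<\frac34$. Choose $\beta\in(\frac23,1)$ with
$$
\beta\alpha<\frac12,\qquad \beta\theta<2\kappa,\qquad \beta\Big(\frac12+\frac1q\Big)<\frac12+\kappa. \tag{14}
$$
This is possible because all three inequalities hold at $\beta=\frac23$. There the second follows from (1), and the third is equivalent to $\kappa>\frac18-\frac3{4p}$. Set
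$$
\tau=\Lambda^{-\beta},\qquad I=[-\tau,0].
$$
Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and put $\zeta_R=\zeta(\cdot/R)$.

**Step 1: little energy moves during $I$.** We show that
$$
\mathcal D:=\sup_x\int_I\int_{B_1(x)}|\nabla W|^2\le C\Lambda,\qquad
\int_{B_1}|W(0)|^2\le\inf_{s\in I}\int_{B_2}|W(s)|^2+o(\Lambda). \tag{15}
$$
The local energy identity is
$$
\frac d{ds}\int\zeta|W|^2+2\int\zeta\big(\nu|\nabla u|^2+\eta|\nabla b|^2\big)=\int\big(\nu|u|^2+\eta|b|^2\big)\Delta\zeta+\int u\cdot\Xi, \tag{16}
$$
where $\Xi=(|W|^2+2\pi)\nabla\zeta-2(b\cdot\nabla\zeta)b$. Any function of time may be subtracted from $\pi$.

Split $\pi=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j-b_ib_j)$ by applying to $u_iu_j-b_ib_j$ a cutoff supported in $B_4$ and equal to $1$ on $B_3$. The near part obeys the Calderón–Zygmund estimates. On $B_2$ the gradient of the far part is at most $C\int_{|x|\ge3}|x|^{-4}|W|^2\le C\Lambda$, and we subtract the value of the far part at the origin.

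Let $Y=\Lambda^{1/2}+\|\nabla W\|_{L^2(B_4)}$, so that $\int_IY^2\le C(\Lambda+\mathcal D)$. By (11) and the Gagliardo–Nirenberg inequality,
$$
\|\Xi\|_{n'}\le C_n\Lambda^{1-\frac3{2n}}Y^{\frac3n}\quad\Big(\frac32<n<\infty\Big),\qquad
\|\Xi\|_{p'}+\|\nabla\Xi\|_{p'}\le C\Lambda^{\frac12-\frac3{2p}}Y^{1+\frac3p}.
$$
The one-dimensional Sobolev inequality in $x_3$ gives
$$
\|S_1u_h\|_{L^\infty(B_2)}\le C\sup_{|x_3|<2}\|u(\cdot,x_3)\|_{L^2(|x_h|<3)}\le C\Lambda^{1/4}Y^{1/2}.
$$
Use Lemma 1(b) with $L=1$, moving $\partial_3$ from $V$ onto $\Xi$. This yields
$$
\Big|\int u\cdot\Xi\Big|\le C\Big(\Lambda^{\frac54-\frac3{2n}}Y^{\frac12+\frac3n}+\|\omega_3\|_P\Lambda^{1-\frac3{2P}}Y^{\frac3P}+\|u_3\|_p\Lambda^{\frac12-\frac3{2p}}Y^{1+\frac3p}\Big).
$$
Fix $n$ so large that $\beta(\frac34-\frac3{2n})>\frac12$. Hölder's inequality in time and (12) give
$$
\int_I\Big|\int u\cdot\Xi\Big|\le C\big(\tau^{\frac34-\frac3{2n}}\Lambda^{\frac12}+o(1)\big)(\Lambda+\mathcal D)=o(1)(\Lambda+\mathcal D).
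$$
The term with $\Delta\zeta$ contributes at most $C\tau\Lambda$.

These estimates hold for every translate of $\zeta$. Thus (16) gives $\mathcal D\le C\Lambda+o(1)\mathcal D$, and the first part of (15) follows because $\mathcal D<\infty$. Integrating (16) from $s$ to $0$ then gives the second part.

**Step 2: $u$ and $b_3$ carry little energy.** We show that, for each fixed $R\ge1$,
$$
\frac1\tau\int_I\int_{B_R}\big(|u|^2+b_3^2\big)=o(\Lambda). \tag{17}
$$
Let $Y_R=\|W\|_{H^1(B_{2R})}$. By (15), $\frac1\tau\int_IY_R^2\le C_R\Lambda/\tau$. Taking $f=\zeta_Rb_3$ in (13) and using (14),
$$
\frac1\tau\int_I\int\zeta_Rb_3^2\le C_R\Lambda^{1-\kappa}\tau^{-\theta/2}=o(\Lambda).
$$

For $L\ge R$, (11) gives
$$
\|S_Lu_h\|_{L^2(B_{2R})}^2\le C_RL^{-2}\int_{B_{3L}}|u|^2\le C_R\Lambda/L .
$$
Pairing the decomposition of Lemma 1(b) with $\zeta_Ru$, we get
$$
\int\zeta_R|u|^2\le C_R\Lambda L^{-1/2}+C_{R,L}\big(\|\omega_3\|_P\|u\|_{L^{P'}(B_{2R})}+\|u_3\|_pY_R\big).
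$$
The norm $\|u\|_{L^{P'}(B_{2R})}$ is at most $C_R\Lambda^{1/2}$ if $P\ge2$, and at most $C_RY_R$ if $P<2$ (in which case $Q>4$). By (12),
$$
\frac1\tau\int_I\int\zeta_R|u|^2\le C_R\Lambda L^{-1/2}+C_{R,L}\Lambda^{1/2}\big(\tau^{-\alpha}+\Lambda^{-\kappa}\tau^{-\frac12-\frac1q}\big).
$$
The last term is $o(\Lambda)$ by (14). Since $L$ is arbitrary, (17) follows.

**Step 3: the virial identity.** Fix $K\ge2$ and put
$$
\langle x\rangle=(1+|x|^2)^{1/2},\qquad \varphi=\zeta_K\,x_3\langle x\rangle,\qquad v=\nabla\partial_3\varphi-e_3\Delta\varphi .
$$
Then $\nabla\cdot v=0$ and $\int u\cdot v=-\int u_3\Delta\varphi$. Testing the momentum equation with $v$ gives
$$
\int\sum_{i,j=1}^3(b_ib_j-u_iu_j)\,\partial_iv_j=\frac d{ds}\int u_3\Delta\varphi-\nu\int u_3\Delta^2\varphi. \tag{18}
$$
Integrate against $w(s)=\tau^{-1}w_0(s/\tau)$, where $w_0\in C_c^\infty(-1,0)$ is a fixed probability density. By (12) and (14), the right side contributes at most
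$$
C_K\tau^{-1-1/q}\Lambda^{-\kappa}=o(\Lambda).
$$
By (11), (17) and the Cauchy–Schwarz inequality, every term on the left containing $u$ or $b_3$ also contributes $o(\Lambda)$. Therefore
$$
\int_Iw\int\sum_{i,j\le2}b_ib_j\,\partial_i\partial_j\partial_3\varphi=o(\Lambda). \tag{19}
$$

On $B_K$ we have $\nabla_h\partial_3\varphi=x_h(1+|x_h|^2)\langle x\rangle^{-3}$. The horizontal Hessian of $\partial_3\varphi$ there has the eigenvalues
$$
\frac{1+|x_h|^2}{\langle x\rangle^3}\qquad\text{and}\qquad\frac1{\langle x\rangle^3}+\frac{3|x_h|^2x_3^2}{\langle x\rangle^5}.
$$
Both are at least $\langle x\rangle^{-3}$. On $B_{2K}\setminus B_K$ we have $|\nabla^3\varphi|\le C/K$. So (19) and (11) imply
$$
\int_Iw\int_{B_2}|b_h|^2\le C_0K^{-\gamma}\Lambda+o(\Lambda),
$$
with $C_0$ independent of $K$.

Combining this with (15) and (17) gives
$$
\int_{B_1}|W(0)|^2\le\big(C_0K^{-\gamma}+o(1)\big)\Lambda .
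$$
Choose $K$ with $C_0K^{-\gamma}\le\frac14$, and then choose $\rho_0$ small. This proves (10). ∎

## 5. Proof of Theorem 1

**The component $b_3$ is subcritical.** By (3) and Proposition 6, $\|\Delta_jb_3\|_{L^qL^p}\le C_\gamma2^{j\gamma/2}$. The energy inequality gives $\|\Delta_jb_3\|_{L^2L^2}\le C2^{-j}$. Define
$$
\frac1{\tilde p}=\frac{1-\gamma}p+\frac\gamma2,\qquad \frac1{\tilde q}=\frac{1-\gamma}q+\frac\gamma2 .
$$
By interpolation, $\|\Delta_jb_3\|_{L^{\tilde q}L^{\tilde p}}\le C_\gamma2^{-j\gamma/2}$, so $b_3\in L^{\tilde q}L^{\tilde p}$. For small $\gamma$ we have $\tilde\kappa:=1-\frac3{\tilde p}-\frac2{\tilde q}>0$. Fix one such pair $(\tilde p,\tilde q)$ and put $\delta=\min\{\kappa,\tilde\kappa\}$.

**Horizontal derivatives.** As in [1], we estimate $\nabla_hW$ first and $\nabla W$ afterwards. Let
$$
X=1+\sup_{[0,t_1]}\|\nabla W\|_2^2+\int_0^{t_1}\|\nabla^2W\|_2^2\,dt .
$$
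For each $k\in\{1,2,3\}$,
$$
\begin{aligned}
&\frac12\frac d{dt}\|\partial_kW\|_2^2+\nu\|\nabla\partial_ku\|_2^2+\eta\|\nabla\partial_kb\|_2^2\\
&\quad=\sum_{i,j}\int\Big[\partial_kb_i\big(\partial_ib_j\partial_ku_j+\partial_iu_j\partial_kb_j\big)-\partial_ku_i\big(\partial_iu_j\partial_ku_j+\partial_ib_j\partial_kb_j\big)\Big].
\end{aligned} \tag{20}
$$
Let $k\le2$. The terms with $i,j\le2$ are covered by Lemma 1(a) with $F=\nabla_hW$. Each remaining term contains $\partial_ku_3$ or $\partial_kb_3$, and we integrate that derivative by parts. Young's inequality gives
$$
\frac d{dt}\|\nabla_hW\|_2^2+c\|\nabla\nabla_hW\|_2^2\le C\mathcal K\|\nabla_hW\|_2^2+C\int(u_3^2+b_3^2)|\nabla W|^2 .
$$
Since $\frac2q+\frac3p+\kappa=1$,
$$
\begin{aligned}
\int_0^{t_1}\!\!\int u_3^2|\nabla W|^2&\le C\int_0^{t_1}\|u_3\|_p^2\|\nabla W\|_2^{\frac4q+2\kappa}\|\nabla^2W\|_2^{\frac6p}\\
&\le C\|u_3\|_{L^qL^p}^2\|\nabla W\|_{L^2L^2}^{2\kappa}X^{1-\kappa}.
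\end{aligned}
$$
The same computation applies to $b_3$ with $\tilde p,\tilde q,\tilde\kappa$. By Gronwall's inequality,
$$
\int_0^{t_1}\|\nabla\nabla_hW\|_2^2\,dt\le CX^{1-\delta}. \tag{21}
$$

**The full gradient.** Every term on the right of (20) contains an entry of $\nabla_hW$. For $k=i=3$ this follows from the divergence conditions, and otherwise it is evident. Hence
$$
X\le C+C\int_0^{t_1}\|\nabla_hW\|_3\|\nabla W\|_3^2\,dt. \tag{22}
$$
Now choose a new admissible $\gamma<2\delta/3$. Proposition 6 and Bernstein's inequality give
$$
2^{-j}\|\dot\Delta_jW\|_\infty\le C\min\{2^{j\gamma/2},\,2^{-j/2}X^{1/2}\}\le CX^{\gamma/2}\qquad(j\in\mathbb Z).
$$
Thus $\|\nabla W\|_{\dot B^{-2}_{\infty,\infty}}\le CX^{\gamma/2}$ on $[0,t_1]$. The refined Sobolev inequality [9, Theorem 2.42] states that
$$
\|f\|_3^3\le C\|f\|_{\dot B^{-2}_{\infty,\infty}}\|\nabla f\|_2^2 .
$$
Apply it to $\nabla_hW$ and $\nabla W$ in (22), and use (21). We obtain
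$$
X\le C+CX^{\frac\gamma2}X^{\frac{1-\delta}3}X^{\frac23}=C+CX^{1+\frac\gamma2-\frac\delta3}.
$$
The exponent is less than $1$, so $X$ is bounded independently of $t_1$. Hence there is no blow-up at $T$. ∎

## 6. Proof of Theorem 2

We use the reduction of Section 2 and assume, after lowering $q$, that $\frac3p+\frac2q=\frac12$. By Theorem A, it suffices to prove that $b_3\in L^\infty L^s$ for some $s>3$.

**A critical bound for $b_3$.** Multiplying the equation for $b_3$ by $|b_3|^{s-2}b_3$ gives Yamazaki's estimate
$$
\frac d{dt}\|b_3\|_s^s+c\big\|\nabla|b_3|^{s/2}\big\|_2^2\le C\|b_3\|_s^{s-2}\|u_3b\|_s^2\qquad(2\le s<\infty). \tag{23}
$$
In particular, $u_3b\in L^2L^s$ implies $b_3\in L^\infty L^s$.

Define $\frac1a=\frac12-\frac1q$ and $\frac1{r_0}=\frac13-\frac1p$. Then $3\le r_0<6$ and $\frac3{r_0}+\frac2a=\frac32$. The energy inequality gives $b\in L^aL^{r_0}$, and hence $u_3b\in L^2L^3$. By (23),
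$$
|b_3|^{3/2}\in L^\infty L^2\cap L^2\dot H^1\subset L^{10/3}L^{10/3},
$$
so $b_3\in L^5L^5$. Interpolation with $L^\infty L^2$ also gives $u_3\in L^{2q}L^{p_1}$, where $\frac1{p_1}=\frac14+\frac1{2p}$. Thus each $f\in\{u_3,b_3\}$ belongs to $L^{2l/(l-3)}L^l$ for some $l=l(f)\in(3,5]$.

**Improved integrability of $W$.** Set
$$
e(x_3,t)=\int|W|^2dx_h,\qquad d(x_3,t)=\int|\nabla W|^2dx_h,\qquad Z=e^{1/2}W .
$$
Then $\|Z\|_2^2=\int e^2\,dx_3$ and $\|\nabla Z\|_2^2\le4\int ed\,dx_3$. The local energy identity gives
$$
\partial_te-\partial_3^2e+2d=-\partial_3\mathcal F,\qquad
\mathcal F=\int\big[u_3(|W|^2+2\pi)-2b_3\,u\cdot b\big]dx_h .
$$
Multiplying by $e$, we obtain
$$
\frac d{dt}\|Z\|_2^2+4\int ed\,dx_3\le\int\mathcal F^2dx_3. \tag{24}
$$

Let $\frac1n=\frac12-\frac1l$. Riesz transforms are bounded on mixed-norm Lebesgue spaces with all exponents in $(1,\infty)$ (Lizorkin's theorem, see [10]). On each horizontal plane,
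$$
\big\||W|^2\big\|_{L^{l'}_h}\le\|W\|_{L^2_h}\|W\|_{L^n_h}=\|Z\|_{L^n_h}.
$$
Therefore $\big\||W|^2+|\pi|\big\|_{L^n_{x_3}L^{l'}_h}\le C\|Z\|_n$. By the Hölder, Gagliardo–Nirenberg and Young inequalities,
$$
\int\mathcal F^2dx_3\le C\sum_f\|f\|_l^2\|Z\|_n^2\le\frac12\|\nabla Z\|_2^2+C\sum_f\|f\|_l^{\frac{2l}{l-3}}\|Z\|_2^2 .
$$
Gronwall's inequality in (24) now gives $\int_0^T\!\int ed<\infty$. Ladyzhenskaya's planar inequality $\int|W|^4dx_h\le Ced$ shows that $W\in L^4L^4$.

**Conclusion.** By interpolation, $b\in L^aL^r$ whenever $(\frac1r,\frac1a)$ lies in the triangle with vertices $(\frac12,0)$, $(\frac16,\frac12)$ and $(\frac14,\frac14)$. The point $(\frac1{r_0},\frac1a)$ is interior to the edge $\frac3r+\frac2a=\frac32$, and the third vertex satisfies $\frac3r+\frac2a<\frac32$. Hence $b\in L^aL^r$ for some $r>r_0$.

It follows that $u_3b\in L^2L^s$ for some $s>3$. By (23), $b_3\in L^\infty L^s$, and Theorem A applies. ∎
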